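\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}

\begin{document}

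\centerline{\Large\bfseries Finiteness theorems for the de Rham cohomology}
\centerline{\Large\bfseries of smooth algebras}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove finiteness theorems for the noncommutative de Rham cohomology of an arbitrary finitely presented quasi-free algebra $A$. In odd characteristic $p$, the $p$-th power map on $A/[A,A]$ multiplies degrees by $p$ up to a bounded error, and the Hasse--Witt parts of $H^0$ and $H^1$ are finite dimensional. Over $\Z_p$, de Rham cohomology modulo torsion is the sum of a finitely generated module and a divisible one. In characteristic $p$, if $A$ has enough finite dimensional modules, then traces on representation schemes detect $A/[A,A]$ up to a finite dimensional kernel.

The proofs use the Karoubi operator to produce periodic cycles of finite length and controlled degree. Finite dimensionality of periodic cyclic homology in characteristic zero is obtained only in the even case, under an extra hypothesis.
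\end{abstract}

\section{Introduction}

Algebras are associative and unital. The letter $p$ denotes an odd prime, and $\kk$ a perfect field of characteristic $p$.

\subsection{}
The de Rham cohomology of a smooth affine curve is finite dimensional in characteristic zero. In characteristic $p$ it is infinite dimensional, but its Hasse--Witt part is finite dimensional. Both facts are usually proved by compactifying the curve and estimating poles at infinity.

Following Cuntz--Quillen \cite{CQ1} and Kontsevich--Rosenberg \cite{KR}, we call an algebra $A$ over a commutative ring $R$ \emph{smooth} if homomorphisms from $A$ lift along nilpotent extensions of $R$-algebras, and if $A$ is finitely presented. Examples include curves, path algebras, their free products and their finite universal localizations. A smooth algebra may have exponential growth and no finite dimensional modules, and it comes with no compactification. We show that the finiteness theorem in characteristic $p$ nevertheless holds for all of them.

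\subsection{De Rham cohomology.}
Let $\DR A=\Om A/[\Om A,\Om A]$ be the Karoubi--de Rham complex, so that $\DR^0A=A/[A,A]$. Contraction with the distinguished double derivation is the map $\imath_\Delta:\DR^1A\to A$, $u\,dv\mapsto[u,v]$, see \cite{Gi}. Put
$$H^0(A)=\Ker(d:\DR^0A\to\DR^1A),\qquad H^1(A)=\Ker(\imath_\Delta)/d\DR^0A.$$
For a smooth algebra over a field of characteristic zero, these are the periodic cyclic homology groups $HP_0(A)$ and $HP_1(A)$ \cite{CQ2}.

Fix a finite set of generators. Word length defines a filtration on $A$, hence on $\Om A$, where $a_0\,da_1\cdots da_n$ has degree at most $\sum\deg a_i$. The degree of a class is the least degree of a representative, and $\deg0=0$.

Over $\kk$, the $p$-th power induces an additive $p$-semilinear map $\Fr$ on $\DR^0A$. We set
$$P(A)=\bigcap_{n\ge0}\Fr^n(\DR^0A),\qquad
\W=\text{span of the classes } g^{p^j-1}dg\ \ (g\in A,\ j\ge0).$$
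For a connected affine curve over $\bar\kk$, the space $P(A)$ consists of the constants. The dimension of $H^1(A)/\W$ is then the Hasse--Witt invariant of the completed curve, plus the number of points at infinity, minus one.

\subsection{Main results.}

\begin{thm}\label{main}
Let $A$ be a smooth $R$-algebra. There are integers $C$ and $N$ such that the following hold for all $p$, all $\kk$ and all homomorphisms $R\to\kk$, with $A_\kk=A\otimes_R\kk$.

{\sf(i)} The map $\Fr:\DR^0A_\kk\to H^0(A_\kk)$ is bijective, and
$$p\,(\deg a-C)\le\deg(a^p)\le p\deg a,\qquad\forall a\in\DR^0A_\kk.$$

{\sf(ii)} The spaces $P(A_\kk)$ and $H^1(A_\kk)/\W$ have dimension at most $N$.

{\sf(iii)} For $i=0,1$, the classes of degree less than $p$ in $H^i(A_\kk)$ form a space of dimension at most $N$.
\end{thm}

The constants do not depend on $p$. So if $A$ is defined over $\Z[1/n]$, any finite set of de Rham classes spans at most $N$ dimensions modulo every large prime. For a fixed prime we obtain the following.

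\begin{thm}\label{padic}
Let $A$ be a smooth $\Z_p$-algebra without $p$-torsion. For $i=0,1$, the quotient of $H^i(A)$ by its torsion is the direct sum of a free $\Z_p$-module of finite rank and a $\Q_p$-vector space.
\end{thm}

The third theorem says that, in characteristic $p$, the Kontsevich--Rosenberg principle loses only finitely many functions.

\begin{thm}\label{trace}
Let $\kk$ be algebraically closed, and let $A$ be a smooth $\kk$-algebra whose elements are separated by finite dimensional modules. The elements of $A/[A,A]$ that have zero trace in every such module form a finite dimensional space.
\end{thm}

These results fall short of proving that $HP_\bullet(A)$ is finite dimensional for every smooth algebra in characteristic zero. The divisible summand in Theorem \ref{padic} can be nonzero, already for $H^1$ of an elliptic curve minus a point, and we have no bound on its dimension. Corollary \ref{zero} gives a partial result.

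\subsection{Earlier work.}
The bijectivity in Theorem \ref{main}(i) is an instance of Kaledin's noncommutative Cartier isomorphism \cite{K1,K2}. Computing the rows of a cyclic complex by Tate homology, as in \S\ref{rows}, is also his method. What we add is control of degrees, uniform in $p$, and all the finiteness statements rest on it. To our knowledge they are new for general smooth algebras.

The Karoubi operator calculus and the factorial rescaling in \S\ref{finite} come from \cite{CQ2}. Liftings of linear growth play a similar role in \cite{CMM}. Taking $p$-th powers of traces is a classical device for group rings, cf.\ \cite{Li}. The induction in \S\ref{pf2} follows the commutative one, cf.\ \cite{Il}.

\subsection{Layout of the paper.}
In \S2 we study cycles of finite length over an arbitrary algebra in characteristic $p$. In \S3 smoothness is used to construct such cycles with bounded degree. Theorems \ref{main} and \ref{padic} are proved in \S4, and Theorem \ref{trace} in \S5. The last section has two further consequences.

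\section{The Karoubi operator in characteristic $p$}

In this section $A=\kk\oplus J$ is any augmented $\kk$-algebra.

\subsection{Reduced forms.}
Put $\bom^0=J$ and $\bom^n=\Om^nA$ for $n>0$. We use the operators
$$b(\alpha\,da)=(-1)^{|\alpha|}[\alpha,a],\qquad \ka(\alpha\,da)=(-1)^{|\alpha|}da\,\alpha,\qquad B=\sum_{j=0}^n\ka^jd\ \text{ on }\bom^n,$$
with $b=0$ and $\ka=1$ on $\bom^0$. The following identities from \cite{CQ2} hold over any ground ring. One has $b^2=B^2=bB+Bb=0$, the operator $\ka$ commutes with $b$ and $d$, and on $\bom^n$,
$$bd+db=1-\ka,\qquad \ka^{n+1}d=d,\qquad B\ka=B,\qquad(\ka^n-1)(\ka^{n+1}-1)=0.$$

We regard the \emph{direct sum} $\bom=\bigoplus_n\bom^n$ as a $\Z/2$-graded complex with differential $b+B$. An even cycle $\xi$ defines a class $[\xi_0]\in H^0(A)$, and an odd cycle a class $[\xi_1]\in H^1(A)$. These classes vanish on boundaries.

\subsection{Rows.}\label{rows}
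Filter $\bom$ by the subcomplexes
$$L_0=0,\qquad L_q=\bom^0\oplus\dots\oplus\bom^{q-1}\oplus d\bom^{q-1}.$$
The quotient $L_q/L_{q-1}$, called \emph{row $q$}, is the sum of $\bom^{q-1}/d\bom^{q-2}$ and $d\bom^{q-1}$. Each summand is $J^{\otimes q}$, on which $\ka$ acts as $(-1)^{q-1}$ times the cyclic rotation. The differential is $\nu=\sum_{j<q}\ka^j$ from the first summand to the second, and $1-\ka$ in the other direction. Thus row $q$ is the Tate complex of $\Z/q$ acting on $J^{\otimes q}$.

Choose a basis of $J$. The row splits according to the rotation orbits of words in that basis. Each orbit contributes at most one dimension to homology in each parity. It contributes nothing if its stabilizer has order prime to $p$. So row $q$ is acyclic unless $p\mid q$, and only words of the form $u^{\otimes p}$ contribute.

Let $T_j=\Ker\nu/\im(1-\ka)$ be the homology of row $jp$ in parity $j-1$. Inspection of the orbits shows that $v\mapsto v^{\otimes p}$ induces natural $p$-semilinear bijections
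\begin{equation}\label{tate}
J\cong T_1,\qquad \textstyle\bigwedge^2J\cong T_2,\qquad J^{\otimes3}/(\text{rotation})\cong T_3.
\end{equation}

We call $M\subset\bom$ \emph{admissible} in the following two cases.

\smallskip
\noindent(a) $A$ is filtered by word length in generators from $J$, the basis is adapted to the filtration, and $M$ consists of the forms of degree at most $W$.

\noindent(b) $I\subset J$ is an ideal, the basis contains a basis of $I$, and $M$ is the kernel of $\bom A\to\bom(A/I)$.
\smallskip

In both cases $M$ is stable under $b$ and $d$. It is spanned by the forms $e_1de_2\cdots de_q$ and $de_1\cdots de_q$ attached to a rotation invariant set of \emph{admissible words} $e_1\otimes\dots\otimes e_q$. The description of the rows therefore applies to $M$, using admissible words only.

\subsection{Finite cycles.}\label{finite}
Put $S_k=\sum_{j<k}\ka^{2j}$. Let $\eps\in\{0,1\}$. Consider forms $y_n\in M\cap\bom^n$, for $n=\eps,\eps+2,\dots,\eps+2p$, such that
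\begin{equation}\label{system}
by_\eps=0,\qquad S_k\,by_{2k+\eps}=By_{2k+\eps-2}\quad(1\le k\le p).
\end{equation}

\begin{lem}\label{cycle}
The form $\xi=y_\eps+\sum_{k=1}^p(-1)^k(k-1)!\,S_k\,y_{2k+\eps}$ is a cycle in $M\cap L_{2p+1+\eps}$.
\end{lem}

\begin{proof}
Since $BS_k=kB$, the operator $B$ sends the $k$-th term to $(-1)^kk!\,By_{2k+\eps}$. For $k<p$ this cancels $b$ of the next term, by \eqref{system}. For $k=p$ it is zero.
\end{proof}

\subsection{Free algebras.}\label{free}
Suppose $A$ is free. Then $\bom$ is a direct sum of finite dimensional subcomplexes indexed by cyclic words. The subcomplex $b\bom^2\oplus\bom^{\ge2}$ is exact for $b$, since a free algebra has no Hochschild homology above degree one. It is therefore exact for $b+B$. It follows that the homology of $\bom$ is the reduced part of $H^0(A)\oplus H^1(A)$.

If $w$ is a word in distinct letters, the summand indexed by $w^p$ thus has one dimensional homology in each parity. The generators map to $w^p$ and $w^{p-1}dw$.

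Take $A=\kk[x]$ and $w=x$. This summand lies in $L_p$, and its homology is that of row $p$. We obtain an even cycle $\chi(x)$ and an odd cycle $\chi'(x)$ in $L_p$, both with leading term $x^{\otimes p}$. Their lowest components are nonzero multiples of $x^p$ and of $x^{p-1}dx$, the latter in $\DR^1$. By substitution we get cycles $\chi(g)$ and $\chi'(g)$ for every $g\in J$, in any augmented algebra.

\subsection{Even cycles.}

\begin{prop}\label{even}
If \eqref{system} holds with $\eps=0$, then $y_0\in\sum_e\kk\,e^p+[A,A]$. The sum is over the basis elements $e$ for which $e^{\otimes p}$ is admissible.
\end{prop}

\begin{proof}
On forms of bounded order, the projector onto the generalized $1$-eigenspace of $\ka$ is a polynomial in $\ka$. Applying it preserves $M$, the equations \eqref{system} and $y_0$. So we may assume that all $y_n$ lie in that eigenspace. Let $\xi$ be the cycle of Lemma \ref{cycle}, and let $v=\xi_{2p}$ be its top component.

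We first remove $v$. On $\bom^{2p}/d\bom^{2p-1}$ one has $\ka^{2p+1}=1$, so $\ka$ is semisimple there. Hence $(\ka^2-1)y_{2p}$ lies in $V=M\cap d\bom^{2p-1}$. In characteristic $p$ one has $S_p=(\ka^2-1)^{p-1}$. As $p\ge3$, we get $v\in(\ka^2-1)V$. In particular $\xi\in L_{2p}$, and the cycle condition in row $2p$ gives $\ka v=v$.

The operator $\ka^2$ permutes the admissible words of length $2p$, without signs, and $\ka^{2p}=1$ on $V$. So $V$ is the sum of a free and a trivial $\kk[\Z/p]$-module. The invariant element $v$ lies in the free summand, whence $v=S_pv'$ for some $v'\in V$. Therefore $v=\frac12(1+\ka)S_pv'=\nu(v'/2)$, and $v$ is a boundary in row $2p$ of $M$.

The rows strictly between $p$ and $2p$ are acyclic. So, modulo boundaries in $M$, we may assume $\xi\in L_p$. The even homology of row $p$ of $M$ is spanned by the admissible words $e^{\otimes p}$, and the corresponding cycles $\chi(e)$ lie in $M$. The lower rows are acyclic. Hence $\xi$ is a linear combination of these $\chi(e)$ plus a boundary. Now take components in $\bom^0$.
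\end{proof}

\subsection{Odd cycles.}
In this subsection $\W$ is defined using $g\in J$ only. From the definitions one has
\begin{equation}\label{h1}
H^1(A)=\Ker\big(b:\textstyle\bigwedge^2J\to J\big)\big/\,b(J^{\otimes3}),
\end{equation}
where $u\wedge v$ corresponds to $u\,dv$, and
$$b(u\wedge v)=[u,v],\qquad b(u\otimes v\otimes w)=uv\wedge w-u\wedge vw+wu\wedge v.$$

Since the intermediate rows are acyclic, the connecting maps of the filtration $L_p\subset L_{2p}\subset L_{3p}$ give natural maps $T_3\xrightarrow{D}T_2\xrightarrow{D}T_1$.

\begin{lem}\label{conn}
Under \eqref{tate}, each of the two maps $D$ is a nonzero multiple of $b$.
\end{lem}

\begin{proof}
By naturality it suffices to evaluate $D$ on $x\wedge y$ and on $x\otimes y\otimes z$ in the free algebra on $x,y,z$.

The summand indexed by $(xy)^p$ lies in $L_{2p}$, and its group $T_2$ is spanned by $x\wedge y$. The cycle $\chi(xy)-\chi(yx)$ has zero class in $H^0$, so it is a boundary by \S\ref{free}. Its class in $T_1$ is $xy-yx\ne0$. Hence $D(x\wedge y)$ is a nonzero multiple of $[x,y]$.

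The summand indexed by $(xyz)^p$ lies in $L_{3p}$, and its group $T_3$ is spanned by $x\otimes y\otimes z$. The element $c=b(x\otimes y\otimes z)\in T_2$ is nonzero. We have just shown that $Dc=0$, so $c$ is the leading term of an odd cycle in $L_{2p}$. By \S\ref{free}, this cycle becomes a boundary after subtracting a multiple of $\chi'(xyz)\in L_p$. Hence $c\in D(T_3)$.
\end{proof}

\begin{prop}\label{odd}
There is a $p$-semilinear endomorphism $\Phi$ of $H^1(A)/\W$ with the following property. In case {\rm(a)} of \S\ref{rows}, if $\xi\in M\cap L_{2p}$ is an odd cycle, then $[\xi_1]=\Phi(\omega)$ for a class $\omega$ of degree at most $W/p$.
\end{prop}

\begin{proof}
Let $c\in\bigwedge^2J$ with $bc=0$. By Lemma \ref{conn}, $c$ is the leading term of an odd cycle $\xi\in L_{2p}$. This cycle is unique up to boundaries and linear combinations of the cycles $\chi'(g)$. So $\Phi(c):=[\xi_1]$ is well defined in $H^1(A)/\W$.

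If $c\in b(J^{\otimes3})$, the same lemma lets us take $\xi$ to be a boundary. By \eqref{h1}, $\Phi$ is therefore a natural $p$-semilinear map $H^1(A)\to H^1(A)/\W$.

For $A=\kk[x]$, the map $\Phi$ multiplies weights by $p$. So it sends $x^{p^j-1}dx$ to a multiple of $x^{p^{j+1}-1}dx$. By naturality $\Phi$ kills $\W$ in general.

Finally, the leading class of an odd cycle in $M\cap L_{2p}$ is a combination of words $(e\otimes e')^{\otimes p}$ with $p(\deg e+\deg e')\le W$.
\end{proof}

\section{Lifting to the free algebra}

\subsection{Presentations.}\label{pres}
Write a smooth $R$-algebra as $A=F/I$, where $F=R\langle x_1,\dots,x_d\rangle$ and $I=(r_1,\dots,r_m)$. Lifting the identity of $A$ to $F/I^2$ gives an endomorphism $\phi$ of $F$ with
$$\phi(x_i)\in x_i+I,\qquad\phi(I)\subset I^2.$$
Choose $c\ge1$ with the following two properties.

\smallskip
\noindent$\bullet$ Each $\phi(x_i)-x_i$ is a sum of terms $u\,r_j\,v$ with $\deg u+\deg v\le c$.

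\noindent$\bullet$ Each $\phi(r_i)$ is a sum of terms $u\,r_j\,v\,r_l\,w$ with $\deg u+\deg v+\deg w\le c$.
\smallskip

\noindent Put $C=c+\max_j\deg r_j$. All these data survive base change.

The derivation $f\mapsto f-\phi(f)$ from $F$ to $I/I^2$ restricts to the natural projection on $I$. It therefore splits the conormal sequence $I/I^2\to(A\otimes A)^d\to\Om^1A\to0$. So there are double derivations $\Theta_1,\dots,\Theta_d$ that embed $\Om^1A$ in $(A\otimes A)^d$ as a direct summand. Passing to commutator quotients, we get a split injection
\begin{equation}\label{open}
\DR^1A\hookrightarrow A^d,\qquad da\mapsto\big(\Theta_j''(a)\,\Theta_j'(a)\big)_j.
\end{equation}
Its components are the reduced contractions of \cite{Gi}.

\subsection{Linear growth.}
The degrees of the iterates $\phi^n(x_i)$ may grow exponentially in $n$. Modulo a given power of $I$ they do not.

\begin{lem}\label{growth}
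If $f\in F_{\le w}$, then $\phi^n(f)\in F_{\le w+Cq}+I^{q+1}$ for all $n,q\ge0$.
\end{lem}

\begin{proof}
For $w\in\Z$ put $G_w=\sum_{j\ge0}(I^j\cap F_{\le w+Cj})$. Then $G_vG_w\subset G_{v+w}$ and $G_w\subset F_{\le w+Cq}+I^{q+1}$.

We claim that $\phi^n(x_i)\in G_1$ and $\phi^n(r_j)\in G_{-c}$. For $n=0$ this holds by the choice of $C$. Assume it for $n$, and apply $\phi^n$ to the expressions in \S\ref{pres}. This gives $\phi^{n+1}(x_i)\in G_1+G_{c-c}\subset G_1$ and $\phi^{n+1}(r_j)\in G_{c-2c}=G_{-c}$. The claim follows, and so $\phi^n(f)\in G_w$.
\end{proof}

We identify $\DR^1F$ with $\bigoplus_iF\,dx_i$, and write $df=\sum_i\partial_if\,dx_i$. Then $\partial_i(I^{q+1})\subset I^q$. The kernel of $\DR^1F\to\DR^1A$ is $\sum_iI\,dx_i+dI$.

\begin{lem}\label{lift}
{\sf(i)} A class in $H^0(A)$ of degree at most $w$ has a representative $y\in F_{\le w+Cp}$ with all $\partial_iy\in I^p$.

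{\sf(ii)} A class in $H^1(A)$ of degree at most $w$ has a representative $\sum\eta_i\,dx_i\in\DR^1F$, of degree at most $w+2Cp$, with $\sum[\eta_i,x_i]\in I^{p+1}$.
\end{lem}

\begin{proof}
Choose $n$ with $2^n>p$, so that $\phi^n(I)\subset I^{p+1}$. Recall that $\phi^n$ is the identity modulo $I$.

For (i), take a representative $f\in F_{\le w}$. Then $df\in\sum I\,dx_i+dI$, hence $d\phi^n(f)\in\sum I^p\,dx_i$. Lemma \ref{growth} provides $y\in F_{\le w+Cp}$ congruent to $\phi^n(f)$ modulo $I^{p+1}$.

For (ii), take a representative $\sum f_i\,dx_i$ with $\deg f_i\le w-1$. Then $\sum[f_i,x_i]\in I$. Choose $f_i'\in F_{\le w-1+Cp}$ and $x_i'\in F_{\le1+Cp}$ congruent to $\phi^n(f_i)$ and $\phi^n(x_i)$ modulo $I^{p+1}$. The form $\sum f_i'\,dx_i'$ has the required properties.
\end{proof}

\subsection{The Fedosov product.}
Even forms are an algebra under the product $\alpha\circ\beta=\alpha\beta-d\alpha\,d\beta$. Let $\theta=\sum_k\theta_{2k}:F\to(\Om^{\rm ev}F,\circ)$ be the homomorphism with $\theta(x_i)=x_i$. It preserves word length, and $\theta_0=\mathrm{Id}$. The image of $\theta(I^q)$ in $\Om A$ lies in $\Om^{\ge2q}A$.

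The formulas of \cite{CQ2} for the two differentials in the $X$-complex of $(\Om^{\rm ev},\circ)$ give
\begin{align}
\sum_i\theta(\partial_if)\,dx_i&=\sum_{k\ge1}\big(B\theta_{2k-2}(f)-S_k\,b\,\theta_{2k}(f)\big),\label{fed0}\\
\theta\Big(\sum_i[\eta_i,x_i]\Big)&=\big(b-(1+\ka)d\big)\sum_i\theta(\eta_i)\,dx_i.\label{fed1}
\end{align}
They are proved there over $\mathbb C$. Both sides are defined over $\Z$, and $\Om\,\Z\langle x_1,\dots,x_d\rangle$ is torsion free. So they hold over any ring.

\section{Proofs}

\subsection{Proof of Theorem \ref{main}.}
The algebra $R\times A$ is again smooth. Passing to it adds a summand $R$ to $\DR^0$, does not change $\DR^1$, and changes degrees by at most one. So we may assume that $A$ is augmented and that the $x_i$ lie in the augmentation ideal. The two definitions of $\W$ then agree, since the augmentation ideal is the original algebra.

Let $C$ be as in \S\ref{pres}, and let $n_0$ be the number of words of length at most $3C$. Put $N=n_0+n_0^2$. From now on we work over $\kk$ and write $A$ for $A_\kk$. Constants are $p$-th powers, so we may discard constant terms.

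\smallskip\noindent\emph{Existence of roots.}
Let $a\in H^0(A)$ have degree at most $w$. Choose $y$ as in Lemma \ref{lift}(i), and let $y_{2k}$ be the image of $\theta_{2k}(y)$ in $\bom A$. The left side of \eqref{fed0} maps to $\Om^{\ge2p+1}A$. Hence the $y_{2k}$ satisfy \eqref{system}.

Apply Proposition \ref{even} in case (a), with $W=w+Cp$. Since $\Fr$ is additive and $\kk$ is perfect, we get
\begin{equation}\label{root}
a=g^p\ \text{ in }\DR^0A,\qquad\deg g\le w/p+C.
\end{equation}
Conversely, $d(g^p)=p\,g^{p-1}dg=0$ for every $g$.

\smallskip\noindent\emph{Uniqueness of roots.}
Let $f\in F$ satisfy $f^p\in I+[F,F]$. Put $h=\phi^n(f)$ with $2^n>p$. Then $h^p\equiv y$ modulo $[F,F]$ for some $y\in I^{p+1}$, and $dy=d(h^p)=0$.

By \eqref{fed0}, the forms $\theta_{2k}(y)$ with $k\le p$ satisfy \eqref{system} in $\bom F$. They lie in the kernel of $\bom F\to\bom A$. Proposition \ref{even} in case (b) gives $y\equiv g^p$ modulo $[F,F]$, with $g\in I$.

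On $\DR^0F$ the map $\Fr$ is injective, because it sends distinct cyclic words to distinct cyclic words. So $h-g\in[F,F]$, and $f\in I+[F,F]$.

Thus $\Fr$ is injective. Applying \eqref{root} to $a^p$ gives the lower bound in (i). The upper bound is clear.

\smallskip\noindent\emph{Proof of {\sf(ii)}.}
If $a=\Fr^n(a_n)$, then (i) gives $\deg a_n\le p^{-n}\deg a+\frac32C$. So every finite subset of $P(A)$ lies in $\Fr^n(\DR^0_{\le2C}A)$ for large $n$. Hence $\dim P(A)\le n_0$.

Next take a class in $H^1(A)$ of degree at most $w$, and lift it by Lemma \ref{lift}(ii). Let $y_{2k+1}$ be the image of $\sum_i\theta_{2k}(\eta_i)\,dx_i$ in $\bom A$. By \eqref{fed1},
$$by_1=0,\qquad by_{2k+1}=(1+\ka)\,dy_{2k-1}\quad(1\le k\le p).$$
On $\bom^{2k-1}$ one has $S_k(1+\ka)d=B$, so \eqref{system} holds with $\eps=1$. Rows $2p+1$ and $2p+2$ are acyclic. Lemma \ref{cycle} therefore shows that
\begin{equation}\label{oddrep}
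\text{the class comes from an odd cycle in }L_{2p}\text{ of degree at most }w+2Cp.
\end{equation}

Let $H_w\subset H^1(A)/\W$ be the image of the classes of degree at most $w$. Proposition \ref{odd} gives $H_w\subset\Phi(H_{w/p+2C})$. For $w>3C$ one has $w/p+2C<w$. By induction, $\dim H_w\le\dim H_{3C}\le n_0$ for all $w$.

\smallskip\noindent\emph{Proof of {\sf(iii)}.}
Let $w<p$. By \eqref{root}, the classes in $H^0(A)$ of degree at most $w$ lie in $\Fr(\DR^0_{\le C}A)$.

By \eqref{oddrep}, those in $H^1(A)$ come from the odd homology of $M\cap L_{2p}$, where $W=w+2Cp<(2C+1)p$. Only rows $p$ and $2p$ contribute, through words $e^{\otimes p}$ and $(e\otimes e')^{\otimes p}$ with $\deg e,\deg e'\le2C$. There are at most $N$ such words.\qed

\subsection{Proof of Theorem \ref{padic}.}\label{pf2}
Put $\bar A=A/pA$. Let $\W_m\subset\DR^1\bar A$ be spanned by the forms $g^{p^j-1}dg$ with $j<m$, so that $\W_0=0$.

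\begin{lem}\label{witt}
If $g\in\bar A$ and $g^{p^m-1}dg\in\W_m$, then $dg=0$ in $\DR^1\bar A$.
\end{lem}

\begin{proof}
The tensor algebra $A'=T_{\bar A}(\Om^1\bar A)$ is smooth \cite{CQ1,KR}. The component of $\DR^0A'$ of tensor degree one is $\DR^1\bar A$. By smoothness of $\bar A$, the homomorphism $a\mapsto a+t\,da$ lifts to a homomorphism $\sigma:\bar A\to A'[t]/(t^{p+1})$. Define $\Res:\DR^1\bar A\to\DR^0A'$ by sending $u\,dv$ to the coefficient of $t^{p-1}$ in $\sigma(u)\frac{d}{dt}\sigma(v)$. We claim that
\begin{equation}\label{res}
\Res(dg)=0,\qquad\Res(g^{p^j-1}dg)=(g^{p^{j-1}-1}dg)^p\quad(j\ge1).
\end{equation}

Write $\sigma(g)=\sum g_it^i$ and $q=p^j$. We may compute in the free $\Z$-algebra on the $g_i$. Modulo commutators, $\sigma(g)^{q-1}\frac d{dt}\sigma(g)=\frac1q\frac d{dt}\sigma(g)^q$. The coefficient of $t^{p-1}$ is a sum over cyclic words of length $q$ whose indices add up to $p$. A cyclic word with symmetry group of order $s$ has coefficient $p/s$, and $s$ divides both $p$ and $q$. Modulo $p$ only $s=p$ survives, and the word is then $(g_0^{q/p-1}g_1)^p$. This proves \eqref{res}.

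Now let $m\ge1$ and apply $\Res$ to the relation $g^{p^m-1}dg\in\W_m$. Since $\Fr$ is injective on $\DR^0A'$, we get $g^{p^{m-1}-1}dg\in\W_{m-1}$. The lemma follows by induction.
\end{proof}

By \eqref{open}, $\DR^1A$ has no $p$-torsion. We prove the following statement by induction on $m$:

\smallskip
\emph{If $a\in\DR^0A$ and $da\in p^m\DR^1A$, then there is $g\in\bar A$ such that, modulo $p$, one has $a=g^{p^m}$ and $p^{-m}da\in g^{p^m-1}dg+\W_m$.}
\smallskip

The case $m=0$ is trivial. Assume the statement for $m$, and let $da\in p^{m+1}\DR^1A$. Then $g^{p^m-1}dg\in\W_m$, so $dg=0$ by Lemma \ref{witt}. By Theorem \ref{main}(i), $g$ is a $p$-th power in $\DR^0\bar A$. Hence $a=h^{p^{m+1}}+pa_1$ with $h\in A$, and $da_1\in p^m\DR^1A$. We have
$$p^{-m-1}da=h^{p^{m+1}-1}dh+p^{-m}da_1.$$
Modulo $p$, the last term lies in $\W_{m+1}$, by the inductive hypothesis for $a_1$. This completes the induction.

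It follows that $H^0(A)$ maps into $P(\bar A)$. The kernel of this map is $pH^0(A)$, because $\DR^1A$ is torsion free. So $H^0(A)/p$ is finite dimensional.

Similarly, $H^1(A)/p\to H^1(\bar A)$ is injective, because $A$ is torsion free. Each generator $g^{p^j-1}dg$ of $\W$ lifts to a class in $H^1(A)$ killed by $p^j$. So $(H^1(A)/\text{torsion})/p$ is a subquotient of $H^1(\bar A)/\W$, and is finite dimensional too.

Finally, let $E$ be a torsion free $\Z_p$-module with $\dim E/pE=r<\infty$. Lifts of a basis of $E/pE$ generate the completion $\Z_p^r$, so $E\to\Z_p^r$ is a split surjection. Its kernel $\bigcap_np^nE$ is a $\Q_p$-vector space.\qed

\section{The Representation functor}

\subsection{Proof of Theorem \ref{trace}.}
Let $Z\subset\DR^0A$ be the space in question, and let $a\in Z$. Each representation scheme $\Rep(A,V)$ is smooth, hence reduced. So the function $\rho\mapsto\Tr\rho(a)$ vanishes on it identically.

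Let $\rho$ be a $\kk$-point, $\Theta$ a double derivation, and $X$ an endomorphism of $V$. The map
$$u\mapsto\rho(u)+t\,\rho(\Theta'u)\,X\,\rho(\Theta''u)$$
is a point over $\kk[t]/(t^2)$. Evaluating the trace of $a$ there gives $\Tr\big(X\rho(\Theta''a\,\Theta'a)\big)=0$. Since $X$ and $\rho$ are arbitrary, $\Theta''a\,\Theta'a=0$. By \eqref{open}, $da=0$.

Theorem \ref{main}(i) now gives $a=g^p$. For every $\rho$ we have $(\Tr\rho(g))^p=\Tr\rho(g^p)=0$, so $g\in Z$. Thus $Z\subset\Fr(Z)$. Hence $Z\subset P(A)$, which is finite dimensional by Theorem \ref{main}(ii).\qed

\section{Miscellaneous results}

\subsection{A canonical height.}
The degree estimate gives an analogue of the Mordell--Weil theorem, by the usual argument with heights, cf.\ \cite{Po}.

\begin{cor}
For a smooth $\kk$-algebra $A$, there is a subspace $E\subset A/[A,A]$ such that
$$A/[A,A]=P(A)\oplus E\oplus\Fr(E)\oplus\Fr^2(E)\oplus\cdots.$$
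\end{cor}

\begin{proof}
By Theorem \ref{main}(i), the limit $h(a)=\lim p^{-n}\deg(a^{p^n})$ exists, and
$$h(a^p)=p\,h(a),\qquad\deg a-\tfrac32C\le h(a)\le\deg a.$$
The sets $\{h\le s\}$ are therefore finite dimensional subspaces. In particular, $h$ takes finitely many values in each bounded interval.

The map $\Fr$ is bijective on $\{h=0\}$, so this space lies in $P(A)$. Conversely, the values of $h$ on $P(A)$ form a finite set stable under multiplication by $p$. So $P(A)=\{h=0\}$.

For each $s>0$, the map $\Fr$ embeds $\{h\le s/p\}/\{h<s/p\}$ in $\{h\le s\}/\{h<s\}$. Choose a complement to the image and lift it. Let $E$ be the sum of these lifts. The decomposition follows by induction on the values of $h$.
\end{proof}

\subsection{Characteristic zero.}

\begin{cor}\label{zero}
Let $R$ be a finitely generated domain of characteristic zero, with fraction field $K$. Let $A$ be a smooth $R$-algebra such that $A/[A,A]$ is a free $R$-module. Then $HP_0(A\otimes_RK)$ is finite dimensional.
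\end{cor}

\begin{proof}
Take linearly independent classes $a_1,\dots,a_n$. After rescaling, they lie in $H^0(A)$, and have degree at most some $w\ge2$. Their coordinate matrix in a basis of $A/[A,A]$ has a nonzero $n\times n$ minor $\delta$.

Choose a homomorphism from $R[1/(\delta\,w!)]$ to a finite field $\kk$. The characteristic of $\kk$ exceeds $w$, and the $a_i$ stay independent in $H^0(A_\kk)$. So $n\le N$ by Theorem \ref{main}(iii).
\end{proof}

This applies to every finitely presented monoid $\Gamma$ for which $\Q\Gamma$ is quasi-free. Indeed, clearing denominators in \S\ref{pres} shows that $\Z[1/n]\Gamma$ is smooth for some $n$. Its commutator quotient is free on the classes of $\Gamma$ modulo $uv\sim vu$.

\end{document}
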